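# A short proof of van Lambalgen's theorem for conditional measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a computable probability measure on pairs of binary sequences. Suppose that $y$ is Martin-Löf random for the marginal and computes the conditional measure $P(\cdot\mid y)$. Takahashi proved that $(x,y)$ is then $P$-random if and only if $x$ is $P(\cdot\mid y)$-random relative to $y$. We give a short, self-contained proof. The difficult direction previously required an inductive trimming of sets of rectangles. Here it uses one explicitly defined test and a one-line estimate.

## 1. The theorem and earlier proofs

Let $\Omega=\{0,1\}^{\mathbb N}$. The letters $a,w$ denote finite strings, and $x,y,z$ denote elements of $\Omega$. Write $[a]$ for the set of sequences extending $a$, and $y{\restriction}n$ for the first $n$ bits of $y$. We abbreviate $\mu([a])$ to $\mu(a)$.

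Fix a computable probability measure $P$ on $\Omega^2$, and let $Q$ be its second marginal. Put
$$
P(a,w)=P([a]\times[w]),\qquad
P_y(a)=\lim_{n\to\infty}\frac{P(a,y{\restriction}n)}{Q(y{\restriction}n)} .
$$
"Random" always means Martin-Löf random.

**Theorem (Takahashi).** *Let $y$ be $Q$-random.*

* **(a)** *The limits $P_y(a)$ exist and define a probability measure $P_y$ on $\Omega$.*
* **(b)** *If $P_y$ is computable relative to $y$ and $(x,y)$ is $P$-random, then $x$ is $P_y$-random relative to $y$.*
* **(c)** *If $x$ is $P_y$-random relative to $y$, then $(x,y)$ is $P$-random.*

Parts (b) and (c) give the main theorem of [7], Theorem 3.3 there, at full strength. The hypothesis of (b) concerns the single sequence $y$. On other oracles, the program that computes $P_y$ may diverge or give wrong answers. Atoms and cylinders of measure zero are allowed.

### Earlier work

The case of the uniform measure is due to van Lambalgen [4]. Vovk and V'yugin [10] treated uniformly computable families of conditional measures. Takahashi proved (a), (c) and a version of (b) under a uniformity assumption in [6], and removed that assumption in [7]. Bauwens [1] showed that the computability hypothesis in (b) cannot simply be dropped.

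The difficult part is (b). I know of two earlier proofs.

* Takahashi [7] extends a test for $P_y$ to a disjoint family of rectangles. He attaches approximate probabilities to them, treating zero and positive probabilities separately. He then thins the family by an induction that repeatedly refines a partition of $\Omega$, builds an auxiliary measure on the result, and compares that measure with $P$.
* Bauwens, Shen and Takahashi [2, Section 6] give a more intuitive proof, the simplest I know of in the literature. They trim an increasing sequence of clopen sets, stage by stage, inside nested "good stripes". On these stripes the actual and the computed conditional probabilities must agree within tolerances $\delta_1,\delta_2,\dots$, and the errors between stages must be controlled.

The later papers [8, 9] invoke the result of [7] for this direction.

### What is new

The contribution is the proof of (b) in Section 3. It keeps two ideas from [7] and [2]: cut off an oracle computation that claims too much measure, and check its claims against $P$.

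The new step is to use a Solovay test and to make *a separate open set for each cylinder of that test*. Within one such set, any two rectangles are nested or disjoint. Different sets never have to be compared, because their measures are just added. Overlapping rectangles, the obstacle singled out in [2], therefore cause no difficulty. The proof needs no stages, refinement of partitions, auxiliary measure or case distinction.

The key lemma does not assume that $P_y$ is computable from $y$, and it gives a complexity bound for every random pair (Section 6). The proofs of (a) and (c) are compact forms of known arguments. They are included so that no result of the papers above is assumed.

## 2. Two standard facts

**Solovay tests.** A *test* for a measure $\mu$ is a uniformly effectively open sequence $(U_i)$ with $\sum_i\mu(U_i)<\infty$. It *captures* the points that lie in $U_i$ for infinitely many $i$. We use Solovay's form of the definition of randomness (see [3]):

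> A point is non-random if and only if some test captures it. The test may be taken to be a computable list of cylinders, with repetitions allowed.

In $\Omega^2$, a cylinder is a rectangle $[a]\times[w]$.

For completeness, here is the reason. A Martin-Löf test is a test in this sense. Conversely, let $C>\sum_i\mu(U_i)$ be an integer. By Markov's inequality, the sets of points lying in at least $C2^n$ of the $U_i$ form a Martin-Löf test. To obtain cylinders, enumerate each $U_i$ as a disjoint union of cylinders and list the pieces for all $i$ together. These remarks hold relative to any oracle and do not use computability of $\mu$.

**Minimal strings.** For a set $W$ of strings, let $[W]=\bigcup_{w\in W}[w]$. Let $\min W$ be the set of strings in $W$ that have no proper prefix in $W$. The cylinders $[w]$ with $w\in\min W$ partition $[W]$. Hence, for finite measures $\nu,\rho$ on $\Omega$,
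$$
\nu(w)\le\rho(w)\ \text{ for all }w\in W
\quad\Longrightarrow\quad
\nu([W])\le\rho([W]). \tag{1}
$$

Part (a) is proved in Section 5 from these two facts alone. We use it freely until then.

## 3. The difficult direction

**Lemma.** *Let $y$ be $Q$-random. Let $(a_i,q_i)_{i\in\mathbb N}$ be a $y$-computable list of strings and positive rationals with $\sum_i q_i<\infty$. Suppose that infinitely many $i$ satisfy*
$$
x\in[a_i]\quad\text{and}\quad P_y(a_i)<q_i. \tag{2}
$$
*Then $(x,y)$ is not $P$-random.*

*Proof.* Fix an integer $C>\sum_i q_i$ and a machine that prints the list, in order, from the oracle $y$. Make the machine stop rather than print a pair whose rational is not positive or would bring the running total above $C$. This changes nothing on the oracle $y$. Let $q_i(z)$ be the $i$-th rational printed on the oracle $z$, or $0$ if there is none. Then
$$
\sum_i q_i(z)\le C\qquad\text{for every }z\in\Omega .
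$$

Let $W_i$ be the set of strings $w$ such that the machine prints an $i$-th pair $(a_i(w),q_i(w))$ using only the oracle bits $w$, and
$$
P(a_i(w),w)<q_i(w)\,Q(w).
$$
Define
$$
U_i=\bigcup_{w\in W_i}[a_i(w)]\times[w].
$$
These sets are uniformly effectively open, because a strict inequality between computable reals is a c.e. condition.

Extending $w$ does not change a pair already printed, so the strings in $\min W_i$ already give all of $U_i$. Therefore
$$
P(U_i)=\sum_{w\in\min W_i}P(a_i(w),w)
\le\sum_{w\in\min W_i}q_i(w)\,Q(w)
\le\int q_i(z)\,dQ(z).
$$
Summing over $i$ gives $\sum_iP(U_i)\le C$. So $(U_i)$ is a test for $P$.

Let $i$ satisfy (2). On every sufficiently long prefix $w$ of $y$, the machine prints $(a_i,q_i)$ as its $i$-th pair, and $P(a_i,w)/Q(w)<q_i$ by the definition of $P_y$. Hence $(x,y)\in U_i$. The test therefore captures $(x,y)$. ∎

**Proof of (b).** Suppose that $x$ is not $P_y$-random relative to $y$. Then some $y$-computable list of cylinders $[a_i]$ with $\sum_iP_y(a_i)<\infty$ captures $x$. Since $y$ computes $P_y$, it computes rationals $q_i$ with
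$$
P_y(a_i)<q_i<P_y(a_i)+2^{-i}.
$$
Their sum is finite. By the Lemma, $(x,y)$ is not $P$-random. ∎

## 4. The converse direction

This is the "heavy intervals" argument of [2, Section 4], applied to a Solovay test. Compare also [6] and [5, Lemma 12].

**Proof of (c).** Suppose that a test $([a_i]\times[w_i])_i$ for $P$ captures $(x,y)$. Define a finite measure on $\Omega$ by
$$
\nu(B)=\sum_iP\bigl([a_i]\times([w_i]\cap B)\bigr).
$$
The numbers $\nu(w)$ are uniformly lower semicomputable, so the sets
$$
H_n=\{w:\nu(w)>2^nQ(w)\}
$$
are uniformly c.e. By (1), $Q([H_n])\le2^{-n}\nu(\Omega)$. Since $y$ is random, there is an $n$ with $y\notin[H_n]$.

Let $I=\{i:y\in[w_i]\}$. For every finite $F\subseteq I$ and every sufficiently long prefix $w$ of $y$,
$$
\sum_{i\in F}P(a_i,w)\le\nu(w)\le2^nQ(w).
$$
Divide by $Q(w)$ and let $w$ grow. This gives $\sum_{i\in F}P_y(a_i)\le2^n$ for all such $F$. So $([a_i])_{i\in I}$ is a test for $P_y$ relative to $y$, and it captures $x$. ∎

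## 5. Existence of the conditional measure

This is the classical upcrossing argument for martingale convergence; compare [2, Theorem 1].

**Proof of (a).** Every prefix $w$ of $y$ has $Q(w)>0$. Otherwise $[w],[w],\dots$ would be a test capturing $y$.

Fix $a$ and put $\nu(B)=P([a]\times B)$. Suppose that the ratios $\nu(w)/Q(w)\in[0,1]$ do not converge along $y$. Then there are rationals $0<r<s$ such that the ratio is infinitely often below $r$ and infinitely often above $s$.

Let $A_0$ consist of the empty string, and define uniformly c.e. sets
$$
\begin{aligned}
B_k&=\{w: w\text{ extends a string in }A_k,\ \ \nu(w)<rQ(w)\},\\
A_{k+1}&=\{w: w\text{ extends a string in }B_k,\ \ \nu(w)>sQ(w)\}.
\end{aligned}
$$
By (1) and the inclusions $[A_{k+1}]\subseteq[B_k]\subseteq[A_k]$,
$$
s\,Q([A_{k+1}])\le\nu([A_{k+1}])\le\nu([B_k])\le r\,Q([B_k])\le r\,Q([A_k]).
$$
Thus $Q([A_k])\le(r/s)^k$. But $y$ lies in every $[A_k]$, which contradicts its randomness.

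So all the limits exist. They are nonnegative, the empty string has value $1$, and the identity $P_y(a)=P_y(a0)+P_y(a1)$ follows by passing to the limit. Hence they define a probability measure. ∎

This completes the proof of the Theorem.

## 6. A by-product

Computability of $P_y$ was used only to choose the numbers $q_i$ in the proof of (b). Without it, (b) can fail [1]. The Lemma shows that the usual incompressibility of random sequences still holds. I have not seen this stated elsewhere.

Let $K^y$ denote prefix complexity with oracle $y$.

**Corollary.** *For every $P$-random pair $(x,y)$, whether or not $y$ computes $P_y$,*
$$
K^y(x{\restriction}n)+\log_2P_y(x{\restriction}n)\longrightarrow+\infty .
$$

*Proof.* The sequence $y$ is $Q$-random, since a test $(V_i)$ for $Q$ gives the test $(\Omega\times V_i)$ for $P$.

Fix $c\in\mathbb N$. For each program $p$ that halts on the universal prefix-free machine with oracle $y$, list the pair $(a,2^{c-|p|})$, where $a$ is the output of $p$. By Kraft's inequality, the listed rationals sum to at most $2^c$. By the Lemma, only finitely many prefixes $a$ of $x$ satisfy $P_y(a)<2^{c-K^y(a)}$. Since $c$ is arbitrary, the claim follows. ∎
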